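\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp $L^p$ norms of Schr\"odinger eigenfunctions]{Sharp local and global $L^p$ norms of Schr\"odinger eigenfunctions on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an open and dense set of smooth potentials on the round $2$-sphere, we find the exact maximal growth of the $L^p$ norms of Schr\"odinger eigenfunctions, both near each point and on the whole sphere. Near the points where Rivi\`ere improved Sogge's estimates for $p\neq6$, the optimal bound at frequency $\lambda$ is $\cO(1)$ for $p<4$, $(\log\lambda)^{1/4}$ for $p=4$ and $\lambda^{1/6-2/(3p)}$ for $p>4$. On the whole sphere, it is $\lambda^{1/3-1/p}(\log\lambda)^{-1/2}$ for every $6<p\leq\infty$.
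\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of the unit sphere $\IS^2\subset\IR^3$ and let $V\in\mathcal{C}^\infty(\IS^2,\IR)$. This article is concerned with the size, as $\lambda\to+\infty$, of the solutions to
\begin{equation}\label{e:schr}
(-\Delta+V)\psi=\lambda^2\psi,\qquad\|\psi\|_{L^2(\IS^2)}=1.
\end{equation}
Sogge's estimates~\cite{So88}, which are optimal for $V=0$, read
\begin{equation}\label{e:sogge}
\|\psi\|_{L^p(\IS^2)}\lesssim\lambda^{\sigma_0(p)},\qquad\sigma_0(p):=\max\left\{\frac14-\frac1{2p},\frac12-\frac2p\right\}.
\end{equation}
Each eigenvalue $\lambda^2$ lies within $\|V\|_{L^\infty}$ of some $\ell(\ell+1)$, $\ell\in\mathbb N$. We then say that $\psi$ belongs to the $\ell$-th cluster, and we set
$$M_p(\ell,K):=\sup\left\{\|\psi\|_{L^p(K)}:\ \psi\text{ solves~\eqref{e:schr} and belongs to the $\ell$-th cluster}\right\}.$$
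Throughout, $2<p\leq\infty$ and $\ell$ is large. The constants in $\lesssim$ and $\asymp$ never depend on $\ell$ or $\psi$.

The relevant geometry takes place on the symplectic manifold $G(\IS^2)$ of oriented great circles. We identify a circle with its pole, so that $G(\IS^2)\simeq\IS^2$ and $\Gamma_x:=\{\gamma:x\in\gamma\}$ is itself a great circle. Points of $S^*\IS^2$ are written $(x,\gamma)$ with $\gamma\in\Gamma_x$. The Radon transform of $V$ is the even function
$$q(\gamma):=\mathcal R(V)(\gamma)=\frac1{2\pi}\int_0^{2\pi}V(\gamma(s))\,ds.$$
Rivi\`ere~\cite{Ri20} considered the points $x_0$ such that
\begin{equation}\label{e:crit}
\Gamma_{x_0}\text{ contains no critical point of }q,
\end{equation}
\begin{equation}\label{e:morse}
q|_{\Gamma_{x_0}}\text{ is a Morse function}.
\end{equation}
On a small geodesic ball $B_R(x_0)$, he lowered the exponent in~\eqref{e:sogge} by $\frac1{18}|1-\frac6p|$ for $p>4$ and, up to a logarithm, by $\frac1{18}(1-\frac2p)$ for $p\leq4$. Our first result is the optimal form of his theorem. Set
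$$F_p(\ell):=\begin{cases}1&\text{if }p<4,\\ (\log\ell)^{\frac14}&\text{if }p=4,\\ \ell^{\frac16-\frac2{3p}}&\text{if }p>4.\end{cases}$$

\begin{theo}\label{t:fold}
Suppose that $x_0$ satisfies~\eqref{e:crit} and~\eqref{e:morse}. Then there is $R_0>0$ such that, for all $0<R\leq R_0$ and $2<p\leq\infty$,
$$M_p(\ell,B_R(x_0))\asymp F_p(\ell).$$
\end{theo}

The exponents of~\cite{Ri20} at $p=4,6,\infty$ are $\frac7{72},\frac16,\frac49$. They become $0,\frac1{18},\frac16$.

For every $V$, condition~\eqref{e:crit} fails at some points, so a global bound requires going beyond these hypotheses. Define the \emph{order} $k=k(x,\gamma)\in\{1,2,\ldots,\infty\}$ as the order of vanishing of $q|_{\Gamma_x}-q(\gamma)$ at $\gamma$. It is upper semicontinuous on $S^*\IS^2$, and~\eqref{e:morse} says that $k(x_0,\cdot)\leq2$. We call $\gamma$ \emph{regular} if $dq(\gamma)\neq0$. The words \emph{extremum} and \emph{saddle} always refer to nondegenerate critical points of $q$. We attach a growth rate $\Lambda_p=\Lambda_p(x,\gamma;\ell)$ to $(x,\gamma)$ in three cases.
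\begin{itemize}
\item If $\gamma$ is regular, $\Lambda_p:=1$ when $k=1$. When $2\leq k\leq\infty$, we put $p_k:=4+\frac3{k-2}$ (so that $p_2=\infty$ and $p_\infty=4$) and
$$\Lambda_p:=\begin{cases}F_p(\ell)&\text{if }p<p_k,\\ \ell^{\frac16-\frac2{3p}}(\log\ell)^{\frac1p}&\text{if }p=p_k,\\ \ell^{\frac12-\frac2p-\frac1{k+1}\left(1-\frac3p\right)}&\text{if }p>p_k.\end{cases}$$
\item If $\gamma$ is an extremum, then $k=2$ and $\Lambda_p:=\ell^{\frac14-\frac1{2p}}$.
\item If $\gamma$ is a saddle and $k<\infty$,
$$\Lambda_p:=\begin{cases}\ell^{\frac14-\frac1{2p}}(\log\ell)^{-\frac12}&\text{if }p<6\text{ or }k=2,\\ \ell^{\frac16}(\log\ell)^{-\frac13}&\text{if }p=6\text{ and }k\geq3,\\ \ell^{\frac12-\frac2p-\frac1{2k}\left(1-\frac6p\right)}(\log\ell)^{-\frac12}&\text{if }p>6\text{ and }k\geq3.\end{cases}$$
\end{itemize}

\begin{theo}\label{t:local}
Suppose that each critical point of $q$ on $\Gamma_{x_0}$ is an extremum or a saddle of finite order. Then there is $R_0>0$ such that, for all $0<R\leq R_0$ and $2<p\leq\infty$,
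\begin{equation}\label{e:local}
M_p(\ell,B_R(x_0))\lesssim\sup_{\gamma\in\Gamma_{x_0}}\Lambda_p(x_0,\gamma;\ell).
\end{equation}
Suppose in addition that $q$ is a Morse function, that $k(x_0,\cdot)$ is finite, and that no extremum on $\Gamma_{x_0}$ and no regular point of order $\geq4$ on $\Gamma_{x_0}$ lies in the same level set of $q$ as a saddle. Then the two sides of~\eqref{e:local} are comparable.
\end{theo}

\begin{rema}
Under~\eqref{e:crit} alone, the eigenfunctions are thus bounded in $L^p(B_{R_0}(x_0))$ for every $p<4$, and their norms are $\cO(\lambda^{1/2-2/p})$ for every $p>4$.
\end{rema}

Our main global result reads as follows.

\begin{theo}\label{t:global}
There is an open and dense set $\mathcal V\subset\mathcal C^\infty(\IS^2,\IR)$ such that, for every $V\in\mathcal V$, all the hypotheses of Theorem~\ref{t:local} hold at every point of $\IS^2$, and
$$M_p(\ell,\IS^2)\asymp\begin{cases}\ell^{\frac14-\frac1{2p}}&\text{if }2<p\leq6,\\[1mm] \ell^{\frac13-\frac1p}(\log\ell)^{-\frac12}&\text{if }6<p\leq\infty.\end{cases}$$
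\end{theo}

The set $\mathcal V$ is defined by two explicit conditions in Section~\ref{s:generic}. For a generic potential, every eigenfunction therefore satisfies $\|\psi\|_{L^\infty}\lesssim\lambda^{1/3}/\sqrt{\log\lambda}$, and this rate is attained in every cluster of large index.

\subsection{Earlier and related results}

\begin{itemize}
\item \textbf{Schr\"odinger operators on the sphere.} We start from the averaging method of Weinstein~\cite{We77} and Guillemin~\cite{Gu81}. Colin de Verdi\`ere and V\~u Ng\d{o}c~\cite{CVN03} viewed $-\Delta+V$ as a quantum integrable system in order to describe its spectrum near the saddles of $q$. Maci\`a and Rivi\`ere~\cite{MR16} studied its semiclassical measures, and~\cite{Ri20} rests on a quantitative version of their argument.

\item \textbf{Joint eigenfunctions.} Under a Morse condition like~\eqref{e:morse}, Galkowski and Toth~\cite{GT20} proved a local $L^\infty$ bound $\cO(\lambda^{1/4})$ for joint eigenfunctions of integrable systems on surfaces. Wu and Xiao~\cite{WX26} improved it under a rank condition, which in our setting excludes points of order $k\geq2$ at the energy considered. Tacy~\cite{Ta19} treated joint quasimodes whose characteristic sets have the same order of contact above every point; her exponents are those of~\eqref{e:sogge} for $p\leq6$. As we note in Lemma~\ref{l:joint}, all solutions of~\eqref{e:schr} with $\lambda$ large are joint eigenfunctions. The exponent $\frac16$ in Theorem~\ref{t:fold} should therefore be compared with the $\frac14$ of~\cite{GT20} as well.

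\item \textbf{Caustics.} The size of a Lagrangian state near a caustic is a classical subject: see Duistermaat~\cite{Du74}, Berry~\cite{Be77} for the scaling of moments, and Gomes--Wunsch~\cite{GW20}. The rate $F_p$ is that of the Airy function. It is familiar for surfaces of revolution and for the disk, where variables separate; see~\cite{CC25,Ch26,Che26} for recent work on these cases.

\item \textbf{Singular orbits.} Toth and Zelditch~\cite{TZ03} derived lower bounds on $L^p$ norms from the singular orbits of an integrable system, and the case $p\leq6$ of Theorem~\ref{t:global} is an instance of their mechanism. The logarithmic normalization at a saddle was found by Colin de Verdi\`ere and Parisse~\cite{CP94}. A factor $(\log\lambda)^{-1/2}$, without a power gain, also appears for the triaxial ellipsoid~\cite[Th.~2]{GT20}. We know of no earlier result giving the rates at a saddle of finite order $k\geq3$ for $p\geq6$, which are what determines Theorem~\ref{t:global}.
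\end{itemize}

\subsection{Strategy of proof}

We do not estimate the mass of $\psi$ on small balls, as is done in~\cite{Ri20}. In Section~\ref{s:red}, we write $\psi$ microlocally as $Wv$, where $W$ is an oscillatory integral operator of Carleson--Sj\"olin type and $v$ solves an equation in one variable with symbol $q$. At a regular point, $v$ is an exponential. At a saddle, it is a homogeneous distribution with logarithmically small coefficients. The upper bounds are then estimates of explicit integrals, uniform in the energy, and they are proved in Section~\ref{s:upper}.

For the lower bounds, we need true eigenfunctions whose coefficients have the largest possible size. In Section~\ref{s:lower}, we obtain them by expanding a quasimode and counting the eigenvalues involved. Finally, a Morse function on $\IR P^2$ has a saddle, and some $\Gamma_x$ is tangent to a separatrix there. Section~\ref{s:generic} shows that, generically, this unavoidable configuration has order $3$ and dominates all the others when $p>6$.

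\section{Reduction to a problem in one variable}\label{s:red}

We put $h:=(\ell+\frac12)^{-1}$ and use the semiclassical calculus of~\cite{Zw12}, with the Weyl quantization on $\IR^n$. For functions or operators, ``$u\equiv u'$ on $\Omega$'' means that $\Op(a)(u-u')=\cO(h^\infty)$ for every $a\in\mathcal C_c^\infty(\Omega)$. All remainders are uniform with respect to the normalized function $\psi$. We write $\|\cdot\|_p$ for the $L^p$ norm.

\subsection{Every eigenfunction is a joint eigenfunction}

By~\cite[Lemma~1]{Gu81} (see also~\cite{We77}), there is a unitary classical pseudodifferential operator $\mathcal U$ of order $0$ with $\mathcal U^{-1}(-\Delta+V)\mathcal U=-\Delta+V^\sharp$. Here $V^\sharp$ is a selfadjoint pseudodifferential operator of order $0$ that commutes with $\Delta$ and has principal symbol $q$. Set
$$A:=\mathcal U\left(\tfrac14-\Delta\right)^{\frac12}\mathcal U^{-1},\qquad Q:=\mathcal UV^\sharp\mathcal U^{-1},\qquad\cH_\ell:=\ker(hA-1).$$
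Then $-\Delta+V=A^2-\frac14+Q$ and $[A,Q]=0$. The principal symbols of $A$ and $Q$ are $|\xi|$ and $q$, and the orthogonal projector onto $\cH_\ell$ is
\begin{equation}\label{e:proj}
\Pi_\ell=\frac1{2\pi}\int_{-\pi}^{\pi}e^{is(hA-1)/h}\,ds.
\end{equation}

\begin{lemm}\label{l:joint}
For large $\ell$, the eigenfunctions in the $\ell$-th cluster are exactly the eigenvectors of $Q|_{\cH_\ell}$.
\end{lemm}

\begin{proof}
The operator $-\Delta+V$ preserves the decomposition $L^2=\bigoplus_j\cH_j$, and its spectrum on $\cH_j$ lies within $\|Q\|$ of $j(j+1)$. For large $\ell$, only $j=\ell$ contributes to the $\ell$-th cluster, and it contributes to no other cluster.
\end{proof}

For such an eigenfunction we write $Q\psi=\mu\psi$.

\subsection{Removing the direction of the flow}

Fix $(x_0,\gamma_0)\in S^*\IS^2$. Darboux coordinates $(y,\eta)$ on $G(\IS^2)$ centered at $\gamma_0$ will be called \emph{admissible} if $\Gamma_{x_0}$ is transverse to $\{y=0\}$ at $\gamma_0$.

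\begin{prop}\label{p:red}
Given admissible coordinates, there exist a neighborhood $\Omega$ of $0\in\IR^2$, a bounded selfadjoint classical semiclassical pseudodifferential operator $P$ on $L^2(\IR)$ with principal symbol $q$ on $\Omega$, uniformly bounded operators $T:\cH_\ell\to L^2(\IR)$, and a smooth real function $\varphi(x,y)$ defined near $(x_0,0)$, with the following properties.
\begin{enumerate}
\item[(i)] $TQ\equiv PT$ and $2\pi TT^*\equiv\operatorname{Id}$ on $\Omega$.
\item[(ii)] Near $\gamma_0$, $\Gamma_x=\{\eta=\partial_y\varphi(x,y)\}$. For small $y$, the map $x\mapsto(\partial_y\varphi,\partial_y^2\varphi)(x,y)$ is a diffeomorphism on a fixed neighborhood of $x_0$.
\item[(iii)] If $\chi\in\mathcal C_c^\infty(T^*\IS^2)$ is supported close enough to $(x_0,\gamma_0)$, then, for normalized $\psi\in\cH_\ell$,
\begin{equation}\label{e:W}
\Op(\chi)\psi=WT\psi+\cO_{L^\infty}(h^{\frac12}),\qquad Wv(x):=h^{-\frac12}\int e^{-\frac ih\varphi(x,y)}b(x,y)v(y)\,dy.
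\end{equation}
The amplitude $b\in\mathcal C_c^\infty$ is independent of $h$, and its support shrinks to $(x_0,0)$ with that of $\chi$. If $\chi(x_0,\gamma_0)\neq0$, then $b(x_0,0)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Pull $(y,\eta)$ back to $S^*\IS^2$ and extend them to Darboux coordinates $(t,y,\tau,\eta)$ centered at $(x_0,\gamma_0)$, with $\tau=|\xi|-1$. By the normal form for operators of real principal type~\cite[Ch.~12]{Zw12}, they are quantized by a compactly microlocalized Fourier integral operator $\mathcal F:L^2(\IS^2)\to L^2(\IR^2)$, elliptic near the base point, with $\mathcal F(hA-1)\equiv hD_t\mathcal F$ near $0$. The operator $\mathcal F\mathcal F^*$ commutes microlocally with $hD_t$. Composing $\mathcal F$ with its microlocal inverse square root, we may assume that $\mathcal F$ is also microlocally unitary on a box $\mathcal B=\{|t|,|\tau|<\delta\}\times\Omega$.

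On $\mathcal B$, the operator $\mathcal FQ\mathcal F^*$ commutes with $hD_t$, so its real Weyl symbol is independent of $t$ modulo $\cO(h^\infty)$. We define $P$ by restricting this symbol to $t=\tau=0$. Take a real $\theta\in\mathcal C_c^\infty(-\delta/10,\delta/10)$ of integral $1$ and put
$$T\psi(y):=\int\theta(t)\,\mathcal F\psi(t,y)\,dt.$$
If $\psi\in\cH_\ell$, then $\mathcal F\psi$ is microlocalized on $\{\tau=0\}$ and $hD_t\mathcal F\psi\equiv0$ on $\mathcal B$. Hence
\begin{equation}\label{e:tensor}
\mathcal F\psi\equiv1\otimes T\psi\quad\text{on }\mathcal B.
\end{equation}
Applying this to $\psi$ and to $Q\psi$ gives $TQ\equiv PT$. Next, $T^*g=\Pi_\ell\mathcal F^*(\theta\otimes g)$. Insert~\eqref{e:proj} in $TT^*$. Every geodesic has minimal period $2\pi$, so by Egorov's theorem the times $\delta/2\leq|s|\leq\pi$ contribute $\cO(h^\infty)$ on $\Omega$. For $|s|\leq\delta/2$, $\mathcal F$ conjugates the propagator to translation by $s$ in $t$. Thus $2\pi TT^*\equiv\iint\theta(t)\theta(t+s)\,dt\,ds=1$, which proves (i).

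By~\eqref{e:tensor}, $\Op(\chi)\psi=\Op(\chi)\mathcal F^*(1\otimes T\psi)+\cO_{L^\infty}(h^\infty)$. Admissibility means that $(x,\tau,y)$ are local coordinates on the canonical graph of $\mathcal F^*$. After a semiclassical Fourier transform in $t$, the kernel of $\mathcal F^*$ is therefore microlocally $h^{-1}e^{-iS(x,\tau,y)/h}$ times an elliptic classical amplitude, where $S$ generates this graph. The transform of $1$ is $(2\pi h)^{1/2}\delta_0$. This gives~\eqref{e:W} with $\varphi=S|_{\tau=0}$: the operator $\Op(\chi)$ multiplies the leading amplitude by $\chi$, and the lower order terms contribute $\cO(h^{1/2})$ by the Cauchy--Schwarz inequality. It also gives the equation of $\Gamma_x$. Finally, a great circle close to $\Gamma_{x_0}$ is smoothly determined by its point and its slope above a given small $y$, which completes (ii).
\end{proof}

We shall use that
\begin{equation}\label{e:zx}
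Wv(x)=h^{-\frac12}\la v,z_x\ra,\qquad z_x:=e^{\frac ih\varphi(x,\cdot)}\,\overline{b(x,\cdot)}.
\end{equation}
When $\chi$ has small support, $z_x$ is microlocalized in a small neighborhood of $0$. Modulo $\cO(h^\infty)$, $Wv$ then depends only on the microlocal class of $v$ in that neighborhood.

\subsection{Normal forms}

If $\gamma_0$ is regular, we choose Darboux coordinates with $q=q(\gamma_0)+\eta$. A shear $(y,\eta)\mapsto(y+c\eta,\eta)$ makes them admissible. If $\gamma_0$ is a saddle, the isochore Morse lemma~\cite{CV79} gives Darboux coordinates with $q=f_0(y\eta)$ and $f_0'(0)\neq0$. They are admissible after, if needed, the rotation $(y,\eta)\mapsto(\eta,-y)$.

Conjugation by a unitary pseudodifferential operator in $y$, which we absorb in $\mathcal F$, then brings $P$ near $0$ to the form
$$P\equiv q(\gamma_0)+hD_y,\qquad\text{respectively}\qquad P\equiv f_h(P_0),\quad P_0:=\frac hi\left(y\partial_y+\frac12\right),$$
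with $f_h\sim\sum_jh^jf_j$ real. The second one is the normal form of Colin de Verdi\`ere and Parisse~\cite{CP94}; see also~\cite[\S2.1]{CVN03}. Both are obtained order by order in $h$, because every smooth function near $0$ can be written as $\{\eta,g\}$, respectively as $\{y\eta,g\}+f(y\eta)$. In particular the conjugation does not depend on $\mu$.

The next lemma is essentially contained in~\cite{CP94}. We prove it because we need uniformity for $\eps$ in a fixed interval.

\begin{lemm}\label{l:sol}
For every small $\eps_0>0$ there is a neighborhood $\Omega_1$ of $0$ with the following property. For each solution $\psi$ of~\eqref{e:schr} in the $\ell$-th cluster, one has $T\psi\equiv w$ on $\Omega_1$, where
\begin{align}
w&=c\,e^{i\eps y/h},&|c|&\lesssim1,&&\text{if $\gamma_0$ is regular,}\label{e:wreg}\\
w&=\sum_\pm c_\pm\,y_\pm^{-\frac12+\frac{i\eps}h},&|c_\pm|&\lesssim\big|\log(h+|\eps|)\big|^{-\frac12},&&\text{if $\gamma_0$ is a saddle.}\label{e:wsad}
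\end{align}
Here $\eps\in[-\eps_0,\eps_0]$ and $|\eps|\lesssim|\mu-q(\gamma_0)|+h$.
\end{lemm}

\begin{proof}
Put $v=T\psi$, so that $\|v\|_2\lesssim1$ and $(P-\mu)v\equiv0$ on $\Omega$. If $|\mu-q(\gamma_0)|$ exceeds a small multiple of $\eps_0$, ellipticity gives $v\equiv0$ near $0$, and we take $w=0$ and $\eps=0$. Assume the contrary. In the regular case, $(hD_y-\eps)v\equiv0$ with $\eps=\mu-q(\gamma_0)$. Cutting off in frequency and integrating this equation gives~\eqref{e:wreg}.

At a saddle, define $\eps$ by $f_h(\eps)=\mu$. Dividing by an elliptic factor, we get $(P_0-\eps)v\equiv0$ on a square $(-\delta,\delta)^2$, and we take $\eps_0\ll\delta^2$. On each rectangle $\{|y|<\delta,\ \delta/4<\pm\eta<\delta\}$, the semiclassical Fourier transform turns this into a nonsingular first order differential equation in $\eta$. So $v$ agrees there with a bounded multiple of the inverse transform of $\eta_\pm^{-1/2-i\eps/h}$. Let $w$ be the sum of these two distributions. It is homogeneous of degree $-\frac12+\frac{i\eps}h$, hence of the form~\eqref{e:wsad}, and $v\equiv w$ on both rectangles.

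Let $\chi_1\in\mathcal C_c^\infty(-\delta,\delta)$ equal $1$ on $[-\delta/2,\delta/2]$ and put $u=\chi_1(hD)(v-w)$. The commutator $[P_0,\chi_1(hD)]$ is a Fourier multiplier supported in $\delta/2\leq|\eta|<\delta$. Hence $(P_0-\eps)u=\cO(h^\infty)$ uniformly for $|y|\leq\delta/2$. As $u$ is smooth, we have on this interval
$$u(y)=\frac ih\int_0^1s^{-\frac12-\frac{i\eps}h}\,\big((P_0-\eps)u\big)(sy)\,ds=\cO(h^\infty).$$
Thus $v\equiv w$ on $(-\delta/2,\delta/2)^2$.

It remains to bound $c_\pm$. Let $y_0=4\delta^{-1}(|\eps|+h^{1/2})$ and $L=|\log(h+|\eps|)|$. Take $0\leq\theta\leq1$ supported in $[y_0,\delta/4]$, equal to $1$ on $[2y_0,\delta/8]$, with $|\theta^{(j)}|\lesssim y^{-j}$. By nonstationary phase, $g=\theta\,y_+^{-1/2+i\eps/h}$ is microlocalized in $[-\delta/4,\delta/4]^2$. Therefore
$$|c_+|L\lesssim|\la w,g\ra|=|\la v,g\ra|+\cO(h^\infty)\lesssim L^{\frac12}.$$
The same argument applies to $c_-$.
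\end{proof}

\section{Upper bounds using the normal forms}\label{s:upper}

The upper bounds follow from a microlocal statement.

\begin{prop}\label{p:upper}
Suppose that $\gamma_0$ is regular, or an extremum, or a saddle with $k(x_0,\gamma_0)<\infty$. If $\chi$ is supported close enough to $(x_0,\gamma_0)$, then every solution of~\eqref{e:schr} in the $\ell$-th cluster satisfies
$$\|\Op(\chi)\psi\|_p\lesssim\Lambda_p(x_0,\gamma_0;\ell),\qquad2<p\leq\infty.$$
\end{prop}

Finitely many such cutoffs add up to $1$ near $S^*_{x_0}\IS^2$, and $\psi$ is microlocalized on $S^*\IS^2$. So the proposition gives~\eqref{e:local}, and in particular the upper bound in Theorem~\ref{t:fold}. To prove it, we must bound $\|WT\psi\|_p$. We write $k=k(x_0,\gamma_0)$, and we let $U\times J$ be a product of a small ball and a small closed interval centered at $(x_0,0)$ which contains the support of $b$.

\subsection{Classical estimates}

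Van der Corput's lemma~\cite[Ch.~VIII]{St93} states that, if $|\Phi^{(j)}|\geq m$ on an interval, with $\Phi'$ monotone when $j=1$, then
$$\left|\int e^{i\Phi/h}a\,dy\right|\leq C_j(h/m)^{\frac1j}\left(\|a\|_\infty+\|a'\|_1\right),$$
the integral being taken over that interval.

Property (ii) of Proposition~\ref{p:red} is the Carleson--Sj\"olin condition. Under this condition, H\"ormander's theorem~\cite[Th.~1.2]{Ho73} states that
\begin{equation}\label{e:CS}
\|Wf\|_p\leq C\left(1-\tfrac4p\right)^{-\frac14}h^{-\frac12+\frac2p}\|f\|_{L^s(J)},\qquad4<p\leq\infty,\quad\frac1s=1-\frac3p,
\end{equation}
with $C$ independent of $p$. Since $\partial_x\partial_y\varphi\neq0$, the $L^2$ estimate for nondegenerate phases~\cite[Th.~1.1]{Ho73}, applied on one-dimensional slices in $x$, also gives
\begin{equation}\label{e:L2}
\|Wf\|_2\lesssim\|f\|_2.
\end{equation}

\subsection{The regular case}\label{ss:reg}

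By~\eqref{e:wreg}, we have to estimate, uniformly for small $\eps$,
$$I(x):=h^{-\frac12}\int e^{-\frac ih\Phi(x,y)}b(x,y)\,dy,\qquad\Phi(x,y):=\varphi(x,y)-\eps y.$$
Derivatives of $\Phi$ are taken in $y$.

\subsubsection{Finite order}
As $q=q(\gamma_0)+\eta$, we have
\begin{equation}\label{e:order}
\partial_y\varphi(x_0,y)=a_ky^k+\cO(y^{k+1}),\qquad a_k\neq0.
\end{equation}
We may thus assume that $|\Phi^{(k+1)}|\asymp1$ on $U\times J$, and then $|I|\lesssim\sigma_*:=h^{-\frac12+\frac1{k+1}}$. This settles the case $k=1$.

For $k\geq2$ we bound the distribution function of $I$, in the manner of Arkhipov, Chubarikov and Karatsuba for polynomial phases~\cite[Ch.~1]{ACK04}. Let $1\leq\sigma\leq\sigma_*$ and $\delta=h^{1/2}\sigma$, so that $\delta^{k+1}\leq h$. Set
$$E_\delta:=\left\{x\in U:\ \text{for some }y\in J,\ |\Phi^{(j)}(x,y)|\leq h\delta^{-j}\text{ for all }1\leq j\leq k\right\}.$$
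By Rolle's theorem, the solutions of $\Phi^{(j)}=\pm h\delta^{-j}$ ($1\leq j\leq k$) and of $\Phi''=0$ cut $J$ into $\cO(1)$ intervals. If $x\notin E_\delta$, then on each of them $\Phi'$ is monotone and $|\Phi^{(j)}|\geq h\delta^{-j}$ for some $j$. Van der Corput's lemma gives $|I|\leq C\sigma$ outside $E_\delta$.

If $x\in E_\delta$, Taylor's formula provides $y\in\delta\mathbb Z\cap J$ with
\begin{equation}\label{e:net}
|\Phi^{(j)}(x,y)|\lesssim h\delta^{-j},\qquad1\leq j\leq k.
\end{equation}
By (ii), for a given $y$ the conditions $j=1,2$ confine $x$ to a set of measure $\cO(h^2\delta^{-3})$. Hence $|E_\delta|\lesssim h^2\delta^{-4}=\sigma^{-4}$.

When $k\geq3$, fewer values of $y$ can occur. Let $x(y,\eps)$ be the solution of $\Phi'=\Phi''=0$ near $x_0$, and put
$$\kappa(y,\eps):=\partial_y^3\varphi(x(y,\eps),y).$$
By (ii) and~\eqref{e:order}, $|x(y,0)-x_0|\lesssim|y|^{k-1}$, so $\kappa(y,0)=k(k-1)a_ky^{k-2}+\cO(y^{k-1})$. We may therefore assume that $|\partial_y^{k-2}\kappa|\gtrsim1$ on $J\times[-\eps_0,\eps_0]$. Now~\eqref{e:net} implies $|x-x(y,\eps)|\lesssim h\delta^{-2}$, and then $|\kappa(y,\eps)|\lesssim h\delta^{-3}$. This confines $y$ to $\cO(1)$ intervals of length $\cO((h\delta^{-3})^{1/(k-2)})$, and $(h\delta^{-3})^{1/(k-2)}\geq\delta$. Counting the points of $\delta\mathbb Z$ in them, we find
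$$\big|\{|I|>C\sigma\}\big|\lesssim\sigma^{-4}\min\left\{1,\big(h^{-\frac16}\sigma^{-1}\big)^{\frac3{k-2}}\right\}.$$
For $p<\infty$, it follows that
$$\|I\|_p^p\lesssim1+\int_1^{h^{-1/6}}\sigma^{p-5}\,d\sigma+h^{-\frac{p_k-4}6}\int_{h^{-1/6}}^{\sigma_*}\sigma^{p-p_k-1}\,d\sigma,$$
where the last term is absent if $k=2$. In every case, the right-hand side is $\cO(\Lambda_p^p)$.

\subsubsection{Infinite order}
For $p>4$, the desired bound is~\eqref{e:CS}. Taking $p=4+1/|\log h|$ there gives $\|I\|_4\lesssim|\log h|^{1/4}$. Let now $p<4$ and
$$m(x):=\min_{y\in J}\left(|\Phi'(x,y)|^{\frac12}+|\Phi''(x,y)|\right).$$
If $m(x)\leq\delta\leq1$, then $|\Phi'|\lesssim\delta^2$ and $|\Phi''|\lesssim\delta$ at a point of $\delta\mathbb Z\cap J$. By (ii), $|\{m\leq\delta\}|\lesssim\delta^2$. H\"older's inequality and the $L^4$ bound then show that $I$ is bounded in $L^p(\{m\leq h^{1/6}\})$.

Suppose that $m=m(x)>h^{1/6}$ and fix $\vartheta>0$. Cut $J$ into $\cO(m^{-\vartheta})$ intervals on each of which $\Phi''$ is within $m/8$ of a Taylor polynomial of degree at most $1/\vartheta$. Subdivide according to whether this polynomial has modulus at least $3m/8$. We obtain $\cO(m^{-\vartheta})$ intervals of two kinds. On those of the first kind, $|\Phi''|\geq m/4$, and the contribution to $I$ is $\cO(m^{-1/2})$. On the others, $|\Phi''|\leq m/2$, hence $|\Phi'|\geq m^2/4$, and one integration by parts gives a contribution $\cO(h^{1/2}m^{-3})=\cO(1)$. Thus $|I|\lesssim m^{-1/2-\vartheta}$. This is bounded in $L^p$ once $p(\frac12+\vartheta)<2$.

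\subsection{The case of an extremum}

Here we use the short-time argument of Galkowski and Toth~\cite{GT20}, who treated $k=2$. It does not need a normal form.

\begin{lemm}\label{l:GT}
If $2\leq k<\infty$, then $\|WT\psi\|_\infty\lesssim h^{-\frac12+\frac1{2k}}$, whatever the nature of $\gamma_0$.
\end{lemm}

\begin{proof}
Let $\rho$ be a real Schwartz function with $\rho(0)=1$ and with $\hat\rho$ supported close to $0$. For small $t$, $e^{itP/h}z_x$ is microlocalized in $\Omega$, where $(P-\mu)T\psi\equiv0$. So we may replace $z_x$ by $\rho((P-\mu)/h)z_x$ in~\eqref{e:zx}. For a small $t_0$, this yields
$$|WT\psi(x)|^2\lesssim h^{-1}\left\|\rho\left(\tfrac{P-\mu}h\right)z_x\right\|_2^2+\cO(h^\infty)\lesssim h^{-1}\int_{-t_0}^{t_0}\left|\la e^{itP/h}z_x,z_x\ra\right|dt+\cO(h^\infty).$$
By the WKB method, $e^{itP/h}z_x=e^{iS/h}a+\cO_{L^2}(h)$, where $a$ is smooth, $\partial_tS=q(y,\partial_yS)$ and $S|_{t=0}=\varphi(x,\cdot)$. The function $(S-\varphi)/t=q(y,\partial_y\varphi)+\cO_{\mathcal C^\infty}(t)$ has its $k$-th derivative in $y$ bounded away from $0$. Hence the integrand is $\cO((h/|t|)^{1/k})$, and its integral is $\cO(h^{1/k})$.
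\end{proof}

At an extremum, this gives $\|WT\psi\|_\infty\lesssim h^{-1/4}$. Interpolation with~\eqref{e:L2} concludes.

\subsection{The case of a saddle}

Let $w$ be as in~\eqref{e:wsad} and $c:=\max|c_\pm|$, which we may assume nonzero. On $J$, write $w=c\sum_rw_r$ with $w_r:=c^{-1}\beta(|y|/r)w$. Here $r\leq1$ is dyadic, and $\beta\in\mathcal C_c^\infty(\frac12,2)$ is nonnegative and generates a dyadic partition of unity. We claim that
\begin{align}
\|Ww_r\|_2&\lesssim1,\label{e:s1}\\
\|Ww_r\|_p&\lesssim h^{-\frac12+\frac2p}\,r^{\frac12-\frac3p}\qquad(4<p\leq\infty),\label{e:s2}\\
\|Ww_r\|_\infty&\lesssim h^{-\frac12}\,r^{\frac12}\,(hr^{-k})^{\frac1{k+1}},\label{e:s3}\\
\|Ww_r\|_\infty&\lesssim h^{\frac12}\,r^{\frac12}\,|\eps|^{-1}\qquad(r\leq|\eps|).\label{e:s4}
\end{align}
The first two bounds are~\eqref{e:L2} and~\eqref{e:CS}. For the others, note that the phase $\varphi-\eps\log|y|$ has derivative $G/y$, where $G:=y\partial_y\varphi-\eps$. As $q=f_0(y\eta)$, the function $y\partial_y\varphi(x_0,y)$ vanishes to order exactly $k$ at $0$, so we may assume that $|\partial_y^kG|\gtrsim1$ on $U\times J$. For $\sigma>0$, the set $\{y\in J:|G|<\sigma\}$ then has measure $\cO(\sigma^{1/k})$. Its complement consists of $\cO(1)$ intervals on which $G$ is monotone. Integrating by parts once on these intervals, we get
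$$|Ww_r|\lesssim h^{-\frac12}\left(r^{-\frac12}\sigma^{\frac1k}+hr^{\frac12}\sigma^{-1}\right).$$
The choice $\sigma=(rh)^{k/(k+1)}$ gives~\eqref{e:s3}. We may also assume that $|\partial_y\varphi|\leq\frac14$ on $U\times J$. If $r\leq|\eps|$, then $|G|\geq|\eps|/2$ on the support of $w_r$. For $\sigma=|\eps|/2$ the first term is thus absent, which gives~\eqref{e:s4}.

Put $r_*=h^{1/2}$ if $p<6$ and $r_*=h^{1/k}$ if $p\geq6$. The quantity $L_p:=h^{-\frac12+\frac2p}r_*^{\frac12-\frac3p}$ is comparable to the power of $\ell$ appearing in $\Lambda_p$. There is $\vartheta>0$ such that
\begin{equation}\label{e:geom}
\|Ww_r\|_p\lesssim L_p\min\{r/r_*,r_*/r\}^{\vartheta},
\end{equation}
except when $p=6$, $k\geq3$ and $r<r_*$. Indeed, there are four cases.
\begin{itemize}
\item If $r\leq r_*=h^{1/2}$, interpolate between~\eqref{e:s1} and the case $p=\infty$ of~\eqref{e:s2}.
\item If $r\leq r_*$ and $p>6$, use~\eqref{e:s2}.
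\item If $r\geq r_*$ and $p<6$, use~\eqref{e:s2} with an exponent in $(\max\{p,4\},6)$, and interpolate with~\eqref{e:s1}.
\item If $r\geq r_*$ and $p\geq6$, interpolate between the case $p=5$ of~\eqref{e:s2} and~\eqref{e:s3}. The resulting power of $r/r_*$ is $\frac12(1-\frac6p)-\frac k{k+1}(1-\frac5p)<0$.
\end{itemize}

Suppose first that $|\eps|>h^{1/(2k)}$, where we only use $c\lesssim1$. By~\eqref{e:s4}, the terms with $r\leq|\eps|$ add up to $\cO(1)$. The others have $r/r_*\geq h^{-1/(2k)}$, so they add up to $\cO(h^{\vartheta/(2k)}L_p)$ by~\eqref{e:geom}. Both contributions are $\cO(\Lambda_p)$.

Suppose now that $|\eps|\leq h^{1/(2k)}$, so that $c\lesssim|\log h|^{-1/2}$. Summing~\eqref{e:geom} gives the result, unless $p=6$ and $k\geq3$. In that last case, the terms with $r\leq h^{1/2}$ contribute $\cO(ch^{-1/6})$, by the interpolation in the first case above. Real interpolation between the cases $p=5$ and $p=\infty$ of~\eqref{e:CS} gives the Lorentz space estimate
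$$\|Wf\|_6\lesssim h^{-\frac16}\|f\|_{L^{2,6}}.$$
The function $f=\sum_{r>h^{1/2}}w_r$ is bounded by $|y|^{-1/2}$ and supported in $h^{1/2}/2\leq|y|\leq2$, so $\|f\|_{L^{2,6}}\lesssim|\log h|^{1/6}$. Hence $\|Ww\|_6\lesssim h^{-1/6}|\log h|^{-1/3}$. This completes the proof of Proposition~\ref{p:upper}.

\section{Lower bounds using an eigenvalue count}\label{s:lower}

\begin{prop}\label{p:lower}
Let $2\leq k(x_0,\gamma_0)<\infty$ and $E:=q(\gamma_0)$. Suppose that all critical points in $\{q=E\}$ are nondegenerate, and that either $\gamma_0$ is a saddle or $\{q=E\}$ contains no saddle. Then, for every $R>0$ and $2<p\leq\infty$,
$$M_p(\ell,B_R(x_0))\gtrsim\Lambda_p(x_0,\gamma_0;\ell).$$
\end{prop}

Let us deduce the lower bounds in Theorems~\ref{t:fold} and~\ref{t:local}. Points of order $1$ can be ignored: a maximum of $q|_{\Gamma_{x_0}}$ has order at least $2$, and every $\Lambda_p$ is $\gtrsim1$. The proposition applies directly to extrema, to saddles and to regular points of order $\geq4$.

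Let $\gamma_0$ be regular of order $k\in\{2,3\}$, and define $x(y,\eps)$ and $\kappa(y,\eps)$ as in \S\ref{ss:reg}. If $k=2$, then $\kappa(0,0)\neq0$. If $k=3$, then $\kappa(\cdot,0)$ has a simple zero at $0$. In both cases, for each small $\eps$ there is a small $y$ such that $\gamma=(y,\eps)$ has order $k$ on $\Gamma_{x(y,\eps)}$. By Sard's theorem, we can choose $\eps$ so that $q(\gamma)=q(\gamma_0)+\eps$ is a regular value and $x(y,\eps)$ is interior to $B_R(x_0)$. The proposition then applies at $(x(y,\eps),\gamma)$.

We turn to its proof. Fix $\chi$ with small support above the interior of $B_R(x_0)$ and with $\chi(x_0,\gamma_0)\neq0$. The operator $\Op(\chi)$ is pseudolocal and, by Schur's test, uniformly bounded on every $L^p$. It is thus enough to find, in each cluster of large index, an eigenfunction with $\|WT\psi\|_p\gtrsim\Lambda_p$.

\subsection{Choice of the eigenfunction}

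We need an upper bound of a well-known type; compare~\cite{BPU95}.

\begin{lemm}\label{l:count}
Suppose that all critical points in $\{q=E\}$ are nondegenerate, and fix $C_1>0$. The number $N$ of eigenvalues of $Q|_{\cH_\ell}$ in $[E-C_1h,E+C_1h]$, counted with multiplicity, is $\cO(|\log h|)$. It is $\cO(1)$ if $\{q=E\}$ contains no saddle.
\end{lemm}

\begin{proof}
Cover $S^*\IS^2$ by finitely many small neighborhoods given by Proposition~\ref{p:red}. By~\eqref{e:W}, \eqref{e:zx} and~\eqref{e:L2}, every normalized $\psi\in\cH_\ell$ satisfies $1\lesssim\sum_i\|\Op(a_i)T_i\psi\|_2^2$, where the cutoffs $a_i$ have small supports. Take $\rho$ as in Lemma~\ref{l:GT}, dilated so that $\rho\geq\frac12$ on $[-C_1,C_1]$. For an eigenfunction, we have
$$\rho\left(\tfrac{\mu-E}h\right)\Op(a_i)T_i\psi=\Op(a_i)\rho\left(\tfrac{P_i-E}h\right)T_i\psi+\cO(h^\infty).$$
Summing over an orthonormal family of $N$ eigenfunctions, we obtain
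$$N\lesssim\sum_i\left\|\Op(a_i)\rho\left(\tfrac{P_i-E}h\right)\right\|_{\mathrm{HS}}^2.$$
The charts centered outside $\{q=E\}$ contribute $\cO(h^\infty)$. By the short-time parametrix~\cite[Ch.~10]{Zw12}, each remaining term equals
$$h^{-1}\iiint e^{\frac ih t(q_t(y,\eta)-E)}\alpha(t,y,\eta;h)\,dt\,dy\,d\eta+\cO(h^\infty).$$
Here $\alpha$ is bounded in $\mathcal C^\infty$ and supported near $0$, and $q_t=(S-y\eta)/t=q+\cO(t)$, where $\partial_tS=q(y,\partial_yS)$ and $S|_{t=0}=y\eta$.

If the center of the chart is critical, it is fixed by the Hamiltonian flow. Then $q_t(0)=E$ and $dq_t(0)=0$ for all small $t$. In all cases, the implicit function theorem or the Morse lemma provides coordinates $z$, smooth in $t$, in which $q_t-E$ is one of the functions $n(z)=z_1$, $\pm|z|^2$ or $z_1z_2$. Two integrations by parts in $t$ bound the integral by
$$Ch^{-1}\int_{|z|\leq1}\left(1+|n(z)|/h\right)^{-2}dz.$$
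This is $\cO(1)$ in the first two cases and $\cO(|\log h|)$ in the third.
\end{proof}

Fix a nonzero $\theta\in\mathcal C_c^\infty(\IR)$ supported close to $0$. Put $g=\theta$ if $\gamma_0$ is regular or a saddle, and $g(y)=h^{-1/4}\theta(h^{-1/2}y)$ if $\gamma_0$ is an extremum. Then $\|(P-E)g\|_2\lesssim h$, since $q-E$ vanishes on $\{\eta=0\}$ in the first two cases and to second order at $0$ in the third. By Proposition~\ref{p:red}(i),
$$\|T^*g\|_2\asymp1,\qquad\|(Q-E)T^*g\|_2\lesssim h.$$
For $C_1$ large, the eigenvalues in $[E-C_1h,E+C_1h]$ therefore carry at least half of $\|T^*g\|_2^2$. So one normalized eigenfunction satisfies
\begin{equation}\label{e:choice}
|\mu-E|\lesssim h,\qquad|\la T\psi,g\ra|\gtrsim N^{-\frac12}.
\end{equation}
We keep this $\psi$ for the rest of the section. In Lemma~\ref{l:sol}, $\nu:=\eps/h$ is then bounded. Moreover $|c|\gtrsim1$ in the regular case, and $c:=\max|c_\pm|\gtrsim|\log h|^{-1/2}$ at a saddle.

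\subsection{The regular case}

Let $C_0$ be a large constant, $C_0h^{1/(k+1)}\leq r\leq1/C_0$ and $\hbar:=hr^{-k-1}$. Using (ii), parametrize $x=x(X)$ by
$$\partial_y\varphi(x,0)=r^kX_1,\qquad\partial_y^2\varphi(x,0)=r^{k-1}X_2.$$
By~\eqref{e:order}, the function $\Psi(X,s):=r^{-k-1}(\varphi(x,rs)-\varphi(x,0))$ extends smoothly to $r=0$, where it equals $X_1s+\frac12X_2s^2+\frac{a_k}{k+1}s^{k+1}$. Also,
$$|Ww(x)|=|c|\,h^{-\frac12}r\left|\int e^{-i\Psi(X,s)/\hbar}\,b(x,rs)e^{i\nu rs}\,ds\right|.$$
Take $X$ near $X^*:=((k-1)a_k,-ka_k)$. At $(X,r)=(X^*,0)$ we have $\partial_s\Psi=a_k(s^k-ks+k-1)$, whose only multiple real zero is the double zero $s=1$. For $|s|$ large and $rs\in J$, \eqref{e:order} gives $|\partial_s^2\Psi|\gtrsim|s|^{k-1}$. By van der Corput's lemma, the complement of a fixed neighborhood of $s=1$ contributes $\cO(\hbar^{1/2})$ to the integral.

Near $s=1$ we use the uniform Airy expansion~\cite[Th.~7.7.18]{Ho83}. Up to a factor of modulus one, the contribution is
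$$\hbar^{\frac13}\alpha_0\operatorname{Ai}(\hbar^{-\frac23}\zeta)+\hbar^{\frac23}\alpha_1\operatorname{Ai}'(\hbar^{-\frac23}\zeta)+\cO(\hbar),$$
where $|\alpha_0|\asymp1$ and $|\alpha_1|\lesssim1$. The real function $\zeta(X,r)$ is smooth and vanishes at $(X^*,0)$, and $\partial_{X_1}\zeta\neq0$ there because $\partial_{X_1}\partial_s\Psi\neq0$. Since $|\operatorname{Ai}'(u)|\lesssim(1+|u|)^{1/4}$, the second term is $\cO(\hbar^{1/2})$. Thus
$$|Ww(x(X))|\gtrsim r^{\frac{1-k}2}\left(\hbar^{-\frac16}\big|\operatorname{Ai}(\hbar^{-\frac23}\zeta)\big|-C\right).$$
For $\zeta<0$, the first term oscillates with amplitude comparable to $(|\zeta|+\hbar^{2/3})^{-1/4}$. On a small fixed box in the coordinates $(\zeta,X_2)$, its $L^p$ norm is therefore comparable to $F_p(1/\hbar)$, and it is at least twice that of the constant $C$ if the box is small and $C_0$ is large. Let $D_r$ be the corresponding set of points $x$. The Jacobian of $X\mapsto x$ is comparable to $r^{2k-1}$, so
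$$\|Ww\|_{L^p(D_r)}\gtrsim r^{\frac{1-k}2+\frac{2k-1}p}F_p(r^{k+1}/h).$$
A fixed value of $r$ gives the result when $p<p_k$ or $k=2$. For $p>4$ and $k\geq3$, the right-hand side equals
$$h^{-\frac16+\frac2{3p}}\,r^{\frac{k-2}3\left(\frac{p_k}p-1\right)}.$$
If $p>p_k$, take $r=C_0h^{1/(k+1)}$. If $p=p_k$, sum the $p$-th powers over the $\asymp|\log h|$ allowed dyadic values of $r$. The sets $D_r$ have bounded overlap, as $|\partial_y^2\varphi(x,0)|\asymp r^{k-1}$ on $D_r$. In each case $\|Ww\|_p\gtrsim\Lambda_p$.

\subsection{The critical case}

At a saddle, $w$ and $c$ are as above. At an extremum, put $w=T\psi$ and $c=1$. In both cases $\partial_y\varphi(x_0,y)=\cO(|y|^{k-1})$. Let $C_0h^{1/2}\leq r\leq C_0h^{1/k}$, and parametrize $x=x(X)$ by
$$\partial_y\varphi(x,0)=\frac hrX_1,\qquad\partial_y^2\varphi(x,0)=\partial_y^2\varphi(x_0,0)+\frac h{r^2}X_2,\qquad1\leq X_2\leq2.$$
We fix $C_0$ so large that $|b(x,0)|\geq\frac12|b(x_0,0)|$ for bounded $X_1$ and small $h$. Put $f_h(s):=c^{-1}r^{1/2}w(rs)$ and $\Psi(X,s):=h^{-1}(\varphi(x,rs)-\varphi(x,0))$. Then
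$$|Ww(x)|=c\,h^{-\frac12}r^{\frac12}|K_h(X)|,\qquad K_h(X):=\int e^{-i\Psi(X,s)}b(x,rs)f_h(s)\,ds.$$
We claim that there is $n$ such that, for all small $h$ and all $r$ and $X_2$ as above,
\begin{equation}\label{e:claim}
\int_{-n}^n|K_h(X)|\,dX_1\geq\frac1n.
\end{equation}

If not, $K_h\to0$ in $L^1_{\mathrm{loc}}(dX_1)$ along a sequence of triples $(h,r,X_2)$ with $h\to0$. After extraction, $f_h$ tends to some $f\neq0$. Indeed, at a saddle, $f_h=\sum_\pm\alpha_\pm s_\pm^{-1/2+i\nu}$ with $\max|\alpha_\pm|=1$ and $\nu$ bounded, and we make these parameters converge. At an extremum, $r=C_0h^{1/2}$ and $f_h$ is bounded in $L^2$; its weak limits are nonzero by~\eqref{e:choice}.

Since $r^k/h$ is bounded, Taylor's formula allows us to assume also that $\Psi\to X_1s+\Theta(s)$ locally uniformly, for a real polynomial $\Theta$, and that $b(x,rs)\to b_*\neq0$. On the support of $b$, we have $\partial_{X_1}\Psi=s(1+\cO(rs))$ with $rs$ small, and the higher derivatives in $X_1$ are $\cO(|s|)$. For $u\in\mathcal C_c^\infty(\IR)$, integration by parts therefore gives, uniformly,
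$$\int u(X_1)e^{-i\Psi(X,s)}b(x,rs)\,dX_1=\cO\big((1+|s|)^{-2}\big).$$
We can thus pass to the limit in $\int uK_h\,dX_1$, and we find $\int\hat u\,e^{-i\Theta}f\,ds=0$ for all $u$. This forces $f=0$, a contradiction, and~\eqref{e:claim} is proved.

Let $D_r$ be the set of points $x(X)$ with $X\in[-n,n]\times[1,2]$. The Jacobian is comparable to $h^2r^{-3}$, so~\eqref{e:claim} and H\"older's inequality give
$$\|Ww\|_{L^p(D_r)}\gtrsim c\,h^{-\frac12+\frac2p}\,r^{\frac12-\frac3p}.$$
Take $r=C_0h^{1/2}$ if $p<6$ or $k=2$, and $r=C_0h^{1/k}$ if $p>6$. If $p=6$ and $k\geq3$, sum the sixth powers over the $\asymp|\log h|$ allowed dyadic values of $r$, for which the sets $D_r$ are disjoint. In each case $\|Ww\|_p\gtrsim\Lambda_p$. This proves Proposition~\ref{p:lower}, and with it Theorems~\ref{t:fold} and~\ref{t:local}.

\section{Global bounds for generic potentials}\label{s:generic}

Let $\mathcal V$ be the set of potentials such that
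\begin{enumerate}
\item[(G1)] $q$ is a Morse function, and two critical points with the same value are equal or antipodal;
\item[(G2)] $k(x,\gamma)\leq4$ on $S^*\IS^2$, and $k(x,\gamma)\leq3$ whenever $q(\gamma)$ is a critical value.
\end{enumerate}

\begin{lemm}
The set $\mathcal V$ is open and dense in $\mathcal C^\infty(\IS^2,\IR)$.
\end{lemm}

\begin{proof}
A potential lies outside $\mathcal V$ exactly when one of the following systems has a solution, with $(x,\gamma)\in S^*\IS^2$ and $\gamma'\neq\pm\gamma$.
\begin{center}
\begin{tabular}{lcc}
system&equations&unknowns\\ \hline
$dq(\gamma)=0$, $T_\gamma\Gamma_x\subset\ker d^2q(\gamma)$&$4$&$3$\\
$k(x,\gamma)\geq5$&$4$&$3$\\
$dq(\gamma)=0$, $k(x,\gamma)\geq4$&$4$&$3$\\
$dq(\gamma)=0$, $dq(\gamma')=0$, $q(\gamma)=q(\gamma')$&$5$&$4$\\
$k(x,\gamma)\geq4$, $dq(\gamma')=0$, $q(\gamma)=q(\gamma')$&$6$&$5$
\end{tabular}
\end{center}
By compactness, having no solution to the first three systems is an open condition. Under that condition, solutions to the last two stay away from $\gamma'=\pm\gamma$, locally uniformly in $V$. So $\mathcal V$ is open.

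Let $\mathcal P$ be the space of homogeneous polynomials of degree $10$, restricted to $\IS^2$. By Hermite interpolation in an affine chart of $\IR P^2$, its elements realize arbitrary $4$-jets at two points $\gamma'\neq\pm\gamma$. Moreover $\mathcal R$ is a bijection of $\mathcal P$, since it multiplies spherical harmonics of degree $2j$ by $(-4)^{-j}\binom{2j}j$. Each system consists of independent linear conditions on the $4$-jets of $q$. For fixed $V$, the solutions of one system for the potentials $V+Y$, with $Y\in\mathcal P$ as an extra unknown, thus form a manifold of dimension $\dim\mathcal P-1$. Its projection to $\mathcal P$ has measure zero. Hence $V+Y\in\mathcal V$ for almost every $Y\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
For $V\in\mathcal V$, conditions (G1) and (G2) give all the hypotheses of Theorem~\ref{t:local} at every point. Covering $\IS^2$ by finitely many balls, we get
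$$M_p(\ell,\IS^2)\asymp\max_{(x,\gamma)\in S^*\IS^2}\Lambda_p(x,\gamma;\ell).$$
For $p\leq6$, the maximum of $q$ gives the lower bound $\ell^{1/4-1/(2p)}$, which matches~\eqref{e:sogge}.

Let $p>6$. The function $q$ descends to a Morse function on $\IR P^2$, so it has a saddle $\gamma$ by the Morse inequalities modulo $2$. If $\Gamma_x$ is tangent at $\gamma$ to a null direction of the Hessian, then $k(x,\gamma)\geq3$, and $k(x,\gamma)=3$ by (G2). This pair contributes $\ell^{1/3-1/p}(\log\ell)^{-1/2}$, and no saddle has a higher order. Up to logarithms, all the other rates are powers of $\ell$ with exponent
$$0,\qquad\frac16-\frac2{3p},\qquad\frac14-\frac5{4p},\qquad\frac3{10}-\frac7{5p}\qquad\text{or}\qquad\frac14-\frac1{2p}.$$
Each of these is smaller than $\frac13-\frac1p$ when $p>6$.
\end{proof}

\section{Final comments}

\subsection{Analytic potentials}

Since $q$ is even, its derivative in the direction $x_0$ is an odd function on the circle $\Gamma_{x_0}$, so it vanishes somewhere. Hence $q|_{\Gamma_{x_0}}$ cannot be constant under~\eqref{e:crit}. If $V$ is real analytic, all orders at $x_0$ are then finite. In that case, \eqref{e:crit} alone gives a local power gain over~\eqref{e:sogge} for every $p>2$, including $p=6$.

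\subsection{Degenerate critical geodesics}

Lemma~\ref{l:GT} makes no assumption on the critical points of $q$. Let $V$ be any smooth potential, and suppose that $k:=\max_\gamma k(x_0,\gamma)$ is finite. Combining this lemma with Proposition~\ref{p:upper} at the points of order $1$, and interpolating with the case $p=6$ of~\eqref{e:sogge}, we obtain for small $R$
$$M_p(\ell,B_R(x_0))\lesssim\ell^{\sigma_0(p)-\frac1{2k}\left(1-\frac6p\right)},\qquad6\leq p\leq\infty.$$
By Proposition~\ref{p:lower}, this power is optimal when $q$ is a Morse function and the order $k$ is reached at a saddle.

\subsection{The remaining cases}

We have not determined the exact growth at degenerate critical points, in particular for odd potentials, where $q=0$. Nor do we claim sharpness at points of infinite order. Finally, suppose that $q$ is a Morse function and that an extremum, or a regular point of finite order $\geq4$, lies on the level of a saddle. The proof in Section~\ref{s:lower} then only gives the lower bound $\Lambda_p(\log\ell)^{-1/2}$. Closing this logarithmic gap would presumably require the singular Bohr--Sommerfeld rules of~\cite{CVN03}.

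\end{document}
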